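# Which constructive set theories are bi-interpretable with Heyting arithmetic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeon proved that Heyting arithmetic HA is bi-interpretable with the finitary set theory CZF^fin. We prove that CZF^fin is the *only* set theory bi-interpretable with HA, among all extensions of a weak base theory that assumes neither finiteness nor decidability. In contrast, HA with independence of premise is bi-interpretable with infinitely many such set theories. We also extend Jeon's theorem down to intuitionistic elementary arithmetic. Along the way we answer the three questions in Jeon's paper.

## 1. Introduction

Logic is intuitionistic unless stated otherwise. Write $k\,E\,n$ if the $k$-th binary digit of $n$ is 1. Ackermann's interpretation Ack reads $\in$ as $E$.

### Previous results

Kaye and Wong [8] showed that Ack gives a bi-interpretation between PA and classical finite set theory. Building on Aczel [1], Jeon [7] proved the constructive counterpart: HA is bi-interpretable with $\mathsf{CZF^{fin}}$. This is CZF with Infinity replaced by $V=\mathrm{Fin}$, the statement that every set is in bijection with a natural number. Jeon also treated the fragments $\mathsf I\mathcal E_n$ for $n\ge1$, the constructive versions of $I\Sigma_n$. McCarty and Shapiro independently obtained the result for HA (see [11]).

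Classically, more is known. Pettigrew [10] and Pakhomov [9] found set theories bi-interpretable with elementary arithmetic. Visser [14] proved that distinct extensions of PA are never bi-interpretable (see also [3]). Together with [8], this gives the same for classical finite set theory.

The constructive uniqueness problem has a further difficulty. An interpreted universe may contain truth values $\{\emptyset: p\}$ with $p$ undecided, and then the absence of infinite sets does not make all sets finite.

### New results

Let $\mathsf B$ consist of Extensionality, Empty Set, Pairing, Union, $\Delta_0$-Separation, Replacement and Set Induction. Adding Strong Collection and Subset Collection gives $\mathsf{CZF}-\mathrm{Inf}$. Here Inf asserts that there is an inductive set.

A *set theory* is an extension of $\mathsf B$ in the language $\{\in\}$. An *arithmetic* is an extension of HA in the language of HA. Theories with the same theorems are identified. We write $\varphi^\omega$ and $U^\omega$ for the translations of an arithmetical formula and theory into the finite von Neumann ordinals.

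An arithmetic has *bounded complexity* if it is axiomatized over HA by some set of numerical instances of finitely many formulas. Examples are HA and all its finite extensions. Our interpretations may use definable domains and quotients; the terminology is fixed in §2.

**Theorem A.** *Let $U$ be an arithmetic of bounded complexity.*

1. *Every $\omega$-standard interpretation of $\mathsf B$ in $U$ is isomorphic to* Ack.
2. *Every set theory that is a retract of $U$ proves $V=\mathrm{Fin}$.*
3. *A set theory $T$ is bi-interpretable with $U$ if and only if $T=\mathsf{CZF^{fin}}+U^\omega$.*

*In particular, $\mathsf{CZF^{fin}}$ is the only set theory bi-interpretable with* HA.

The hypothesis on $U$ cannot be dropped. Let IP be the scheme
$$(\neg\psi\to\exists n\,\varphi)\to\exists n\,(\neg\psi\to\varphi),\qquad n\text{ not free in }\psi.$$
Let $\mathrm{CT}_0$ be the scheme saying that if $\forall m\exists n\,\varphi(m,n)$, then some total recursive function chooses witnesses. Let Ord-Im say that every set is an image of an ordinal.

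**Theorem B.** *Let $U\supseteq \mathsf{HA}+\mathrm{IP}$ be an arithmetic consistent with $\mathrm{CT}_0$. There are pairwise distinct extensions $T_0,T_1,\dots$ of*
$$(\mathsf{CZF}-\mathrm{Inf})+\neg\mathrm{Inf}+\text{Ord-Im},$$
*each bi-interpretable with $U$. If $U\vdash\mathrm{CT}_0$, they are pairwise incompatible, and $T_k$ refutes $V=\mathrm{Fin}$ for $k\geq1$.*

The theory $\mathsf{HA}+\mathrm{IP}+\mathrm{CT}_0$ is consistent [12, §3.4]. So $\neg\mathrm{Inf}$ does not imply $V=\mathrm{Fin}$, even with Ord-Im. This answers Jeon's first question. Theorem B comes from a many-valued bi-interpretation theorem (Theorem 7), whose two-valued case is the bi-interpretability of HA and $\mathsf{CZF^{fin}}$.

Jeon's second question asks for a set-theoretic counterpart of constructive $I\Delta_0+\mathrm{Exp}$. We write $\mathsf{iEA}$ for this theory, formulated with a symbol for $2^x$.

**Theorem C.** *Ackermann's interpretation of the set theory $\mathsf{iEA^{set}}$ of §6 in $\mathsf{iEA}$ has a strict inverse. Thus the two theories are definitionally equivalent.*

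Jeon's third question has a short negative answer, given in §7.

## 2. Preliminaries

An interpretation is given by parameter-free formulas for the domain, equality, the relations and the graphs of functions. The translation $\varphi\mapsto\varphi^I$ commutes with connectives and relativizes quantifiers.

Two interpretations are *isomorphic* if some formula provably defines an isomorphism between them, modulo their equalities. Such an isomorphism preserves all formulas.

Let $I$ interpret $T$ in $U$, and let $J$ interpret $U$ in $T$. If the composite interpretation of $T$ in itself is isomorphic to the identity, $T$ is a *retract* of $U$. If both composites are, the theories are *bi-interpretable*. The interpretations are *strictly inverse* if both composites are provably the identity. Jeon's interpretations are strictly inverse and preserve equality. Using the more liberal notion makes the uniqueness assertion in Theorem A stronger.

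We use the following facts from [1, 7].

**(F1)** In $\mathsf B$, the $\Delta_0$ class $\omega$ admits induction for all formulas and recursion along class functions, and it satisfies HA.

**(F2)** Ack and $\omega$ form a bi-interpretation between $\mathsf{CZF^{fin}}$ and HA. Consequently, for every arithmetic $U$ and sentence $\psi$,
$$\mathsf{CZF^{fin}}+U^\omega\vdash\psi\iff U\vdash\psi^{\rm Ack}.$$

Suppose $K$ interprets HA in an arithmetic or a set theory whose own numbers are $N$. The *canonical embedding* $N\to K$ sends $n$ to the last term of a sequence of length $n+1$ that starts at the zero of $K$ and proceeds by the successor of $K$. By induction, this map is total, single-valued and injective modulo the equality of $K$, and it preserves $0,S,+,\cdot$.

For an interpretation $I$ of $\mathsf B$ in an arithmetic $U$, let $\sigma_I$ be the sentence saying that the canonical embedding $N\to\omega^I$ is onto. We call $I$ *$\omega$-standard* if $U\vdash\sigma_I$.

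Finally, we use uniform reflection for intuitionistic predicate logic [12, §1.5].

**(F3)** For each formula $\varphi(\bar y)$, HA proves: for all $\bar y$, if the corresponding numerical instance of $\varphi$ is derivable in intuitionistic predicate logic, then $\varphi(\bar y)$.

## 3. A decidability lemma

This is the main step towards Theorem A.

**Lemma 1.** *Let $U$ have bounded complexity, and let $D(x)$ and $p(x)$ be formulas. Suppose that, for every formula $A(z)$, $U$ proves*
$$\Phi_A:\quad\forall z\,\forall x\,\Big[D(x)\to\Big(\big(p(x)\to A(z)\vee\neg A(z)\big)\to\exists c\,\big(p(x)\to(A(z)\leftrightarrow p(c))\big)\Big)\Big].$$
*Then $U\vdash\forall x\,\big(D(x)\to p(x)\vee\neg p(x)\big)$.*

The proof combines de Jongh's provability translation (see [13]) with Friedman's translation [5], using provability from true instances of finitely many formulas.

*Proof.* We count $\bot$ as atomic. We count the equality axioms among the finitely many non-induction axioms of HA.

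**Step 1: a provability predicate.** Fix a finite set $\Gamma=\{\gamma_1,\dots,\gamma_m\}$ of formulas, closed under subformulas, that contains:

- $D$, $p$ and $\neg p$;
- the non-induction axioms of HA;
- the formulas whose instances axiomatize $U$ over HA.

Put
$$C(s):=\bigwedge_{i=1}^m\forall\bar y\,\big(\langle i,\bar y\rangle\,E\,s\to\gamma_i(\bar y)\big).$$
Thus $C(s)$ says that the instances listed in $s$ are true.

Let $\Box_z\varphi$ say that, for some $s$ with $C(s)$, the sentence $\varphi$ is logically derivable from the sentence with code $z$ and the instances listed in $s$. As usual, free variables under $\Box_z$ are replaced by the numerals of their values.

By the diagonal lemma, choose $A(z)$ with
$$\mathsf{HA}\vdash A(z)\leftrightarrow\neg\Box_z\neg\neg A(z).$$
By hypothesis, $\Phi_A$ is logically derivable from a finite conjunction $\alpha$ of axioms of HA and finitely many of the additional axioms of $U$. Enlarge $\alpha$ so that it contains all non-induction axioms and is $\Sigma_1$-complete, provably in HA. Only now do we fix $z$: put
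$$\Box:=\Box_{\ulcorner\alpha\urcorner},\qquad G:=A(\ulcorner\alpha\urcorner).$$

HA proves the following.

- **(□1)** $\bigwedge_{\delta\in\Delta}\Box\delta\to\Box\varphi$, whenever $\Delta$ is finite and $\alpha,\Delta\vdash\varphi$.
- **(□2)** $\varphi\to\Box\varphi$, for $\varphi$ atomic or in $\Gamma$.
- **(□3)** $\Box\varphi\to\varphi$, for every $\varphi$.

For (□1), merge the lists and compose the derivations. For (□2), use $\Sigma_1$-completeness or a one-element list. For (□3), let $s$ witness $\Box\varphi$. By $\Sigma_1$-completeness, every instance listed in $s$ is derivable from $\alpha$ and the numerical instance $C(s)$. So the relevant numerical instance of the fixed formula $\alpha\wedge C(s)\to\varphi$ is logically derivable. Now apply (F3).

By (□1) and (□2), $\Box$ commutes with substitution of terms, up to provable equivalence.

The sentence $G$ is equivalent to the negation $\neg\Box\neg\neg G$. So $\Box\neg\neg G$ implies $\neg\neg G$ by (□3), and hence implies its own negation. This proves $G$. Using (□3) once more,
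$$\mathsf{HA}\vdash G\wedge\neg\Box\neg\neg G\wedge\neg\Box\neg G.\tag{1}$$

**Step 2: a translation.** Take a fresh variable $w$, which will never be bound in the formulas we translate. Put
$$P:=p(w),\qquad H:=(P\to G\vee\neg G),\qquad \nabla\varphi:=P\vee\Box(H\to\varphi).$$
The operator $\nabla$ satisfies (□1) and (□2). By (1), HA proves $H$, so (□3) gives $\nabla\varphi\to\varphi\vee P$.

Define $\varphi^*:=\varphi\vee P$ for atomic $\varphi$. Let $*$ commute with $\wedge,\vee,\exists$, and put
$$(\varphi\to\psi)^*:=(\varphi^*\to\psi^*)\wedge\nabla(\varphi\to\psi),\qquad(\forall y\,\varphi)^*:=\forall y\,\varphi^*\wedge\nabla\forall y\,\varphi.$$
This translation also commutes with substitution, up to provable equivalence. We verify four facts in HA.

**(a)** *For every $\varphi$, we have $P\to\varphi^*$ and $\varphi^*\to\nabla\varphi$. Hence $\varphi^*\to\varphi\vee P$.*

Both implications follow by induction on $\varphi$. The second uses (□2) for atoms and (□1) for $\wedge,\vee,\exists$. For $\to$ and $\forall$ it holds by definition.

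**(b)** *For $\varphi\in\Gamma$, we have $\varphi\to\varphi^*$.*

Use induction on $\varphi$. Suppose $\varphi$ is $\psi\to\chi$ and holds. From $\psi^*$ we get $\psi\vee P$, then $\chi\vee P$, and then $\chi^*$ by the induction hypothesis and (a). Also $\nabla\varphi$ holds by (□2). The case of $\forall$ follows from the induction hypothesis and (□2). The other cases are immediate.

**(c)** *If $\Delta\vdash\varphi$ in pure logic, then $\bigwedge\Delta^*\to\varphi^*$.*

Use induction on a natural deduction derivation. Ex falso follows from (a). For an introduction of $\to$ or $\forall$, the induction hypothesis gives the first conjunct of the translation. For the second, (a) gives $\nabla\delta$ for each open assumption $\delta$, and (□1) applies. All other rules are immediate.

**(d)** *$\alpha^*$ holds.*

The non-induction axioms are covered by (b). Consider an induction axiom in $\alpha$, the universal closure of $\eta\to\forall y\,\varphi$, where $\eta$ is $\varphi(0)\wedge\forall y\,(\varphi(y)\to\varphi(Sy))$. The $\nabla$-conjuncts for its outer quantifiers and its main implication hold by (□1). Assume $\eta^*$. Induction for $\varphi^*$ gives $\forall y\,\varphi^*$. By (a) we have $\nabla\eta$, and hence $\nabla\forall y\,\varphi$ by (□1).

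By (b), $U$ also proves the translations of its additional axioms. So (c) and (d) give $U\vdash\Phi_A^*$.

**Step 3: deciding $P$.** Work in $U$ and assume $D(w)$. Then $D(w)^*$ holds by (b). Also $H^*$ holds: $\nabla H$ is trivial, and by (a), $p(w)^*$ implies $P$, which implies $(G\vee\neg G)^*$.

Instantiate $\Phi_A^*$ at $z=\ulcorner\alpha\urcorner$ and $x=w$. Using (a), we obtain $c$ such that
$$P\ \vee\ \Box\big(H\to(P\to(G\leftrightarrow p(c)))\big).$$
It remains to derive $\neg P$ from the second disjunct. Assume that disjunct and $P$. Then $\Box P$ holds by (□2).

If $p(c)$, then $\Box p(c)$, so $\Box(H\to G)$. Since $\neg G$ logically implies $H$, we get $\Box\neg\neg G$, contrary to (1).

Therefore $\neg p(c)$. Then $\Box\neg p(c)$, so $\Box(H\to\neg G)$. Since $G$ logically implies $H$, we get $\Box\neg G$, again contrary to (1). Hence $\neg P$. ∎

## 4. Proof of Theorem A

Write $\Delta_0$-LEM for excluded middle for $\Delta_0$ formulas.

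**Lemma 2.** *An $\omega$-standard interpretation $I$ of $\mathsf B$ in an arithmetic $U$ of bounded complexity satisfies $\Delta_0$-LEM.*

*Proof.* Let $A(z)$ be arithmetical. Work in $\mathsf B$, let $z\in\omega$, and suppose $\emptyset\in x\to A^\omega(z)\vee\neg A^\omega(z)$. For each member of $x\cap\{\emptyset\}$ there is a unique $v$ such that
$$(v=0\wedge A^\omega(z))\vee(v=1\wedge\neg A^\omega(z)).$$
Replacement gives a set $c$ with $\emptyset\in c\leftrightarrow(\emptyset\in x\wedge A^\omega(z))$.

Translate this by $I$ and use $\omega$-standardness. We get $U\vdash\Phi_A$, where $D$ is the domain of $I$ and $p(x)$ is $(\emptyset\in x)^I$. By Lemma 1, $I$ satisfies $\forall x\,(\emptyset\in x\vee\emptyset\notin x)$. For a $\Delta_0$ formula $\varphi$, apply this to $x=\{u\in\{\emptyset\}:\varphi\}$. ∎

**Lemma 3.** *An $\omega$-standard interpretation $I$ of $\mathsf B$ in any arithmetic $U$ satisfies $\neg\mathrm{Inf}$.*

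*Proof.* In $\mathsf B+\mathrm{Inf}$, the class $\omega$ and the graphs of primitive recursive functions are sets. Define by recursion the set $\mathrm{Tr}_n$ of codes of true arithmetical sentences of logical depth at most $n$. Each is obtained from its predecessor by $\Delta_0$-Separation. The formula $\exists n\,(x\in\mathrm{Tr}_n)$ satisfies the Tarski biconditionals for arithmetic.

By $\omega$-standardness, there is therefore an arithmetical formula $t$ such that $U+\mathrm{Inf}^I\vdash t(\ulcorner\varphi\urcorner)\leftrightarrow\varphi$ for every sentence $\varphi$. The liar sentence gives a contradiction. ∎

In $\mathsf B$, define $h:\omega\to V$ by $h(n)=\{h(k):k\,E\,n\}$. By induction $h$ is injective, so $h(k)\in h(n)\leftrightarrow k\,E\,n$. The next lemma is close to results of Camerlo [2].

**Lemma 4.** *$\mathsf B+\Delta_0\text{-LEM}+\neg\mathrm{Inf}$ proves that $h$ is onto.*

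*Proof.* Use Set Induction. Suppose every member of $x$ is a value of $h$. By Replacement, $b=h^{-1}[x]$ is a set. The set $c=b\cup\bigcup b$ is a transitive subset of $\omega$, and it is not inductive. By $\Delta_0$-LEM, either $0\notin c$ or some $n\in c$ has $n+1\notin c$.

So some $m\in\omega$ lies outside $c$, and transitivity gives $b\subseteq c\subseteq m$. Since membership in $b$ is decidable, we can form $n=\sum_{k\in b}2^k$. Then $h(n)=x$. ∎

*Proof of Theorem A(1).* By Lemmas 2–4, the composite of the canonical isomorphism $N\to\omega^I$ with $h^I$ is an isomorphism from Ack to $I$. ∎

The next lemma is Visser's argument [14], which is constructive.

**Lemma 5.** *Suppose $I,J$ exhibit a set theory $T$ as a retract of an arithmetic $U$. Then $J\cong\omega$ in $T$, and for every sentence $\psi$,*
$$T\vdash\psi\iff U+\sigma_I\vdash\psi^I.$$
*If $I,J$ form a bi-interpretation, then $U\vdash\sigma_I$.*

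*Proof.* In $T$ we have definable maps
$$\omega\xrightarrow{\ e\ }J\xrightarrow{\ f\ }(\omega^I)^J\xrightarrow{\ g\ }\omega.$$
Here $e$ is the canonical embedding, $f$ is the canonical embedding defined inside $J$, and $g$ is the isomorphism induced by the retraction.

The map $gfe$ preserves zero and successor, so it is the identity by induction. Thus $fe$ is onto. Hence $f$ is onto, and since $f$ is injective, $e$ is onto too. So $T\vdash\sigma_I^J$ and $J\cong\omega$.

If $T\vdash\psi$, then $U\vdash\psi^I$. If $U+\sigma_I\vdash\psi^I$, then $T\vdash(\psi^I)^J$, so $T\vdash\psi$. Finally, $U\vdash(\sigma_I^J)^I$, which for a bi-interpretation gives $U\vdash\sigma_I$. ∎

*Proof of Theorem A(2) and (3).* Let $T$ be a retract of $U$ via $I,J$. The theory $U'=U+\sigma_I$ has bounded complexity, and $I$ is $\omega$-standard in it. By Lemma 5, part (1) and (F2),
$$T\vdash\psi\iff U'\vdash\psi^I\iff U'\vdash\psi^{\rm Ack}\iff\mathsf{CZF^{fin}}+(U')^\omega\vdash\psi.$$
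This proves (2). For a bi-interpretation we have $U'=U$, which gives the "only if" direction of (3). The "if" direction is (F2). ∎

For two kinds of set theory, no hypothesis on $U$ is needed.

**Proposition 6.** *Suppose a set theory $T$ is bi-interpretable with an arbitrary arithmetic $U$. If $T$ proves decidability of equality, or full Separation, then $T=\mathsf{CZF^{fin}}+U^\omega$. In the second case $T$ is classical.*

*Proof.* Bounded complexity was used only to obtain $\Delta_0$-LEM. Decidable equality implies this directly, since $\varphi$ is equivalent to $\{u\in1:\varphi\}=1$.

Now assume full Separation and work in $T$. By Lemma 5, $V$ is isomorphic to $I$ as computed in $\omega$. In particular there is a definable surjection $F$ from a class $D\subseteq\omega$ onto $V$.

Given a set $b\subseteq\omega$, put $c=b\cup\bigcup b$ and choose $m\in D$ with
$$F(m)=\{n\in c:n\in D\wedge n\notin F(n)\}.$$
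Then $m\notin c$, so $b\subseteq m$. Thus every set of natural numbers is bounded.

Let $\varphi(n)$ be decidable on $\omega$. Replacement over $\{u\in1:\exists n\,\varphi(n)\}$ gives the set of least witnesses to $\varphi$. This set is bounded, so $\exists n\,\varphi(n)$ is decidable. Applying this to $\neg\varphi$ decides $\forall n\,\varphi(n)$. By induction on formulas, every arithmetical formula is decidable. The isomorphism transfers this to all formulas of $T$, and the first case applies. ∎

## 5. Many-valued Ackermann interpretations

A *basis* for an arithmetic $U$ is a formula $\beta(s)$, together with a numeral $\mathbf 1$ and primitive recursive operations $\sqcap$ and ${\sim}$, such that $U$ proves
$$\beta(\mathbf 1),\qquad\beta(s\sqcap t)\leftrightarrow\beta(s)\wedge\beta(t),\qquad\beta({\sim}s)\leftrightarrow\neg\beta(s),\qquad\neg\neg\beta(s)\to\beta(s),$$
and, for every formula $\varphi$,
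$$(\beta(s)\to\exists n\,\varphi)\to\exists n\,(\beta(s)\to\varphi).\tag{2}$$

Fix a primitive recursive pairing bijection with $c\le\langle c,s\rangle$. Regard every number $a$ as a *name*, whose *entries* are the pairs $\langle c,s\rangle\,E\,a$. For each entry, $c<a$.

Let $T(U,\beta)$ be $(\mathsf{CZF}-\mathrm{Inf})+U^\omega$ together with two axioms:

- **(T1)** $\forall s\in\omega\ \exists y\ (\emptyset\in y\leftrightarrow\beta^\omega(s))$.
- **(T2)** Every set is $\mathrm{val}(a)$ for some $a\in\omega$, where
$$\mathrm{val}(a)=\{\mathrm{val}(c):\langle c,s\rangle\,E\,a,\ \beta^\omega(s)\}.$$

The recursion defining val is justified by (F1), (T1), $\Delta_0$-Separation, Replacement and Union.

**Theorem 7.** *For every basis $\beta$ for $U$, the theory $T(U,\beta)$ is bi-interpretable with $U$ and proves $\neg\mathrm{Inf}$ and* Ord-Im.

When $\beta$ is decidable, so is equality in the interpretation below, and Proposition 6 gives $T(U,\beta)=\mathsf{CZF^{fin}}+U^\omega$. The construction is a finite version of Heyting-valued names [6].

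*Proof.* **Truth values.** Work in $U$ and put $\tau(X):=\exists s\,(s\,E\,X\wedge\beta(s))$. The propositions $\tau(X)$ are closed under finite disjunctions and conjunctions, by primitive recursive operations on codes. They are also closed under implication, because $\tau(X)\to\tau(Y)$ is equivalent to
$$\bigwedge_{s\,E\,X}\Big(\beta({\sim}s)\vee\bigvee_{t\,E\,Y}\beta({\sim}(s\sqcap{\sim}t))\Big).$$
To see this, note that $\beta({\sim}(s\sqcap{\sim}t))$ is equivalent to $\beta(s)\to\beta(t)$. If $\beta(s)\to\tau(Y)$, then (2) gives $t$ with $\beta(s)\to(t\,E\,Y\wedge\beta(t))$. Deciding whether $t\,E\,Y$ gives the displayed disjunction. The converse is immediate.

**The interpretation.** By recursion on $a+b$, we therefore obtain a primitive recursive function $[a=b]$ such that the relations
$$a\approx b:\iff\tau([a=b]),\qquad c\,\varepsilon\,b:\iff\exists\langle d,t\rangle\,E\,b\ (\beta(t)\wedge c\approx d)$$
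satisfy
$$a\approx b\leftrightarrow\forall\langle c,s\rangle\,E\,a\,(\beta(s)\to c\,\varepsilon\,b)\ \wedge\ \forall\langle d,t\rangle\,E\,b\,(\beta(t)\to d\,\varepsilon\,a).$$
The relation $\approx$ is symmetric. It is reflexive and transitive by induction on the sum of the names involved. It follows that $\varepsilon$ respects $\approx$ and that Extensionality holds.

Let $I$ have all numbers as its domain, $\approx$ as equality and $\varepsilon$ as membership. Under $I$, the formula $\forall x\in a\,\varphi(x)$ is equivalent to $\forall\langle c,s\rangle\,E\,a\,(\beta(s)\to\varphi^I(c))$, and dually for $\exists$. So every $\Delta_0$ formula $\varphi(\bar a)$ is equivalent under $I$ to $\tau([\varphi(\bar a)])$, for a primitive recursive function $\bar a\mapsto[\varphi(\bar a)]$.

**The axioms of $\mathsf{CZF}-\mathrm{Inf}$.** The name $0$ is empty. Pairing, Union and $\Delta_0$-Separation are witnessed respectively by
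$$\{\langle a,\mathbf 1\rangle,\langle b,\mathbf 1\rangle\},$$
$$\{\langle d,s\sqcap t\rangle:\langle c,s\rangle\,E\,a,\ \langle d,t\rangle\,E\,c\},$$
$$\{\langle c,s\sqcap t\rangle:\langle c,s\rangle\,E\,a,\ t\,E\,[\varphi(c)]\}.$$
Set Induction follows from induction on names.

For Strong Collection, suppose $I$ satisfies $\forall x\in a\,\exists y\,\varphi(x,y)$. For each entry $\langle c,s\rangle$ of $a$, (2) gives $y$ with $\beta(s)\to\varphi^I(c,y)$. Finite choice, which is provable in HA, gives a coded function $f$ choosing these witnesses. The required name is
$$a_f=\{\langle f(c,s),s\rangle:\langle c,s\rangle\,E\,a\}.$$

For Subset Collection, suppose in addition that the witnesses can be taken from $b$. Apply (2) to $y<b\wedge\varphi^I(c,y)$, and replace the resulting $y$ by $\min(y,b)$. Then $f$ takes values in $\{0,\dots,b\}$. There are only finitely many such functions on the entries of $a$. The name with entries $\langle a_f,\mathbf 1\rangle$, for all these $f$, works for all values of the parameters of $\varphi$.

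**Standardness.** Put $\check n=\{\langle\check k,\mathbf 1\rangle:k<n\}$. The map $n\mapsto\check n$ is the canonical embedding. If a name $a$ belongs to $\omega^I$, then it is empty in $I$ or is the successor of one of its members. That member belongs to $\omega^I$ and has a name smaller than $a$. By induction, $a\approx\check n$ for some $n$. So $I$ is $\omega$-standard and satisfies $U^\omega$.

**Bi-interpretability.** The name $\{\langle0,s\rangle\}$ witnesses (T1). Induction on $a$ gives $\mathrm{val}^I(\check a)\approx a$, which proves (T2). Thus $I$ interprets $T(U,\beta)$ in $U$, and $\omega^I\cong N$.

In $T(U,\beta)$, induction on $a+b$ gives $\mathrm{val}(a)=\mathrm{val}(b)\leftrightarrow(a\approx b)^\omega$. Hence also $\mathrm{val}(a)\in\mathrm{val}(b)\leftrightarrow(a\,\varepsilon\,b)^\omega$. By (T2), val is the other required isomorphism.

**The remaining assertions.** By (T2), each set has the form $x=\{v_i:i<k,\ q_i\}$, where $q_i$ is $\beta^\omega(s_i)$. If $x$ contained $0,\dots,k$, finite choice would give an injection $k+1\to k$. So $\neg\mathrm{Inf}$ holds.

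For $i\le k$, define $\alpha_i=\{\alpha_j:j<i,\ q_j\}$. These are transitive sets of transitive sets, that is, ordinals. If $j<i$ and $q_j$ holds, then $\alpha_j\in\alpha_i$, so $\alpha_j\ne\alpha_i$. Hence $\{(\alpha_i,v_i):i<k,\ q_i\}$ is a function from $\alpha_k$ onto $x$. ∎

### Proof of Theorem B

Every negated formula $\pi(e)$ generates a basis for $U$, as follows. Let numbers code Boolean terms built from variables $v_e$ using $\mathbf 1,\sqcap,{\sim}$. Call a finite assignment $f$ *correct* if, on its domain, $f(e)=1$ implies $\pi(e)$ and $f(e)=0$ implies $\neg\pi(e)$. Let $\beta_\pi(s)$ say that there is no correct assignment, defined on all variables of $s$, that makes $s$ false.

This formula is a negation, so it is stable under double negation, and IP gives (2).

Correct assignments agree on their common domain. So, given a correct $f$ defined on the relevant variables, $\beta_\pi(s)$ holds exactly when $f$ makes $s$ true. Given such an $f$, the Boolean laws of a basis follow, as does $\beta_\pi(v_e)\leftrightarrow\pi(e)$. By induction on the number of variables, the existence of such an $f$ holds under double negation. The laws are stable, so they hold outright.

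Now define $\pi_k$ recursively. Write $\tau_k$ for the formula $\tau$ associated with $\beta_{\pi_k}$, and $\{e\}$ for the $e$-th partial recursive function. Let $\pi_0(n)$ be $\neg\bot$, and let $\pi_{k+1}(n)$ be
$$\neg\exists e\,\Big[(n=2e\wedge\neg\pi_k(e))\vee\big(n=2e+1\wedge\exists X\,(\{e\}(e)\simeq X\wedge\tau_k(X))\big)\Big].$$
Then $\pi_{k+1}(2e)\leftrightarrow\pi_k(e)$. Moreover, $\mathrm{CT}_0$ refutes
$$\forall e\,\exists X\,\big(\pi_{k+1}(2e+1)\leftrightarrow\tau_k(X)\big).\tag{3}$$
Indeed, an index $e$ of a total function choosing $X$ would give $\neg\tau_k(\{e\}(e))\leftrightarrow\tau_k(\{e\}(e))$.

Put $T_k=T(U,\beta_{\pi_k})$, and let $\rho_k$ be the sentence
$$\forall e\in\omega\,\exists y\,(\emptyset\in y\leftrightarrow\pi_k^\omega(e)).$$
By (T1), $T_l\vdash\rho_k$ whenever $l\ge k$. In $T_k$, every proposition $\emptyset\in y$ is equivalent to some $\tau_k^\omega(X)$, so $\rho_{k+1}$ implies (3). Thus $T_k+\mathrm{CT}_0^\omega$ refutes $\rho_{k+1}$.

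By Theorem 7, $T_k+\mathrm{CT}_0^\omega$ is interpretable in $U+\mathrm{CT}_0$, so it is consistent. Hence the $T_k$ are pairwise distinct, and they are pairwise incompatible if $U\vdash\mathrm{CT}_0$.

Finally, $V=\mathrm{Fin}$ decides whether $y\cap\{\emptyset\}$ is inhabited. Together with $\rho_1$ it therefore makes $\pi_1$ decidable, which gives (3) for $k=0$. So $T_k+\mathrm{CT}_0^\omega$ refutes $V=\mathrm{Fin}$ for every $k\ge1$. ∎

## 6. Elementary arithmetic

The theory $\mathsf{iEA}$ has the symbols $0,S,+,\cdot,2^x,\le$, their usual quantifier-free axioms, and induction for bounded formulas. As is well known, it proves that bounded formulas are decidable. Its classical version is EA.

The theory $\mathsf{iEA^{set}}$ has $\in$ and function symbols $\emptyset$, $x\cup\{y\}$, $\mathcal P(x)$ and $\overline V(x)$. A formula is *bounded* if all its quantifiers are bounded by terms. The axioms are:

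- Extensionality, and the defining axioms for empty set, adjunction and power set;
- $y\in\overline V(x)\leftrightarrow\exists z\in x\,(y\subseteq\overline V(z))$;
- adjunction induction for bounded $\varphi$:
$$\varphi(\emptyset)\wedge\forall x,y\,\big(\varphi(x)\wedge\varphi(y)\to\varphi(x\cup\{y\})\big)\to\forall x\,\varphi(x).$$

These axioms are adapted from Pakhomov's classical theory $\mathsf{EA^{set}}$, which has the symbols $\mathcal P,\overline V$ and also includes bounded Separation. He proves that Ack is one half of a bi-interpretation between $\mathsf{EA^{set}}$ and EA [9, Theorem 3.7].

Classically, bounded Separation follows from our axioms by adjunction induction, with the separated set bounded by $\mathcal P(x)$. Hence:

**(F4)** Every classical model of $\mathsf{iEA^{set}}$ is isomorphic to $\mathrm{Ack}(M)$ for some $M\models\mathsf{EA}$.

**Lemma 8.** *$\mathsf{iEA^{set}}$ proves that bounded formulas are decidable.*

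*Proof.* For bounded $\varphi,\psi$, adjunction induction on $x$ gives
$$\forall u\in x\,(\varphi\vee\psi)\to(\forall u\in x\,\varphi)\vee(\exists u\in x\,\psi).$$
So if $\varphi(u)$ is decidable for every $u\in x$, then $\forall u\in x\,\varphi$ and $\exists u\in x\,\varphi$ are decidable.

Adjunction induction for $\forall u\in x\,\varphi(u)$ gives Set Induction for bounded $\varphi$. By Set Induction, $\overline V(x)$ is transitive and includes $x$. So every set belongs to a transitive set.

Fix a transitive $t$. We prove $\forall y\in t\,(x=y\vee x\ne y)$ by Set Induction on $x$. For $y\in t$, the induction hypothesis decides $u=v$ for all $u\in x$ and $v\in y$. The first paragraph then decides $x\subseteq y$ and $y\subseteq x$, and hence $x=y$.

Thus equality is decidable. So is membership, since $x\in y\leftrightarrow\exists u\in y\,(u=x)$. The lemma follows by induction on formulas. ∎

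Call a sentence *universal-bounded* if it is the universal closure of a bounded formula.

**Lemma 9.** *In each of $\mathsf{iEA}$ and $\mathsf{iEA^{set}}$, every classically provable universal-bounded sentence is provable.*

*Proof.* By decidability, bounded formulas are equivalent to their Gödel–Gentzen negative translations. The same then holds for all formulas built from them by $\wedge,\to,\forall$. These include the axioms and the sentence in question. ∎

*Proof of Theorem C.* The four set operations are elementary functions of Ackermann codes. In particular, $\overline V(x)$ has code $2^m-1$, where $m$ is the first term of the sequence $m_0=0$, $m_{i+1}=2^{m_i}$ with $x<2^m$; note that $m\le x$.

So Ack sends bounded formulas to formulas equivalent to bounded ones, and Lemma 9 gives Extensionality and the defining axioms in $\mathsf{iEA}$. Adjunction induction follows from bounded induction, since every positive code is the adjunction of two smaller codes. Thus Ack interprets $\mathsf{iEA^{set}}$ in $\mathsf{iEA}$.

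For the inverse we follow Pettigrew's idea [10] of counting initial segments of the Ackermann order. We give bounded set formulas that define the arithmetic of $M$ in $\mathrm{Ack}(M)$, uniformly for $M\models\mathsf{EA}$.

Put $L(y)=\mathcal P(\overline V(y))$. Its members form an initial segment of $M$ containing $y$. Then $x<y$ holds exactly when there is $r\subseteq L(y)\times L(y)$ with $(x,y)\in r$ such that, for all $u,v\in L(y)$,
$$(u,v)\in r\leftrightarrow\exists z\in v\,\big(z\notin u\wedge\forall z'\in u\,(z'\in v\vee(z',z)\in r)\big).$$
Indeed, the restriction of $<$ is coded in $M$ and satisfies this condition. It is the only solution, by bounded induction on $\max(u,v)$.

Using this order to define intervals, we have:

- $x+y=z$ exactly when $x\le z$ and there is a bijection $[0,y)\to[x,z)$;
- $x\cdot y=z$ exactly when there is a bijection $[0,x)\times[0,y)\to[0,z)$;
- $0=\emptyset$, $\ Sx=x+\{\emptyset\}$ and $2^x=\{x\}$.

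The first two equivalences use the pigeonhole principle for coded maps, which holds in EA. Every quantifier in these definitions can be bounded by a fixed iterate of $\mathcal P$ applied to $L(\{x,y,z\})$. The values of the operations on $x,y$ all belong to $\mathcal P(L(\{x,y\}))$.

Let $\mathfrak d$ be the translation given by these formulas, with the whole universe as domain and with equality unchanged. By (F4), completeness and Lemma 9, any universal-bounded sentence true in every $\mathrm{Ack}(M)$ is provable in $\mathsf{iEA^{set}}$. We apply this three times.

First, $\mathsf{iEA^{set}}$ proves that the operations are single-valued and total with the stated bounds, and that $u\le x\to u\in L(x)$. Hence $\mathfrak d$ sends bounded formulas to formulas provably equivalent to bounded ones.

Second, $\mathsf{iEA}$ is axiomatized by universal-bounded sentences, with induction written as
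$$\varphi(0)\wedge\forall x<a\,(\varphi(x)\to\varphi(Sx))\to\varphi(a).$$
Their translations are true in every $\mathrm{Ack}(M)$, so $\mathfrak d$ interprets $\mathsf{iEA}$ in $\mathsf{iEA^{set}}$.

Third, for atomic set formulas $\psi$, the equivalence $(\psi^{\rm Ack})^{\mathfrak d}\leftrightarrow\psi$ is provably equivalent to a bounded formula and holds in every $\mathrm{Ack}(M)$. So it is provable.

Likewise, for atomic arithmetical $\varphi$, the equivalence $(\varphi^{\mathfrak d})^{\rm Ack}\leftrightarrow\varphi$ holds in every $M$, so it is provable in $\mathsf{iEA}$ by Lemma 9. Both equivalences extend to all formulas by induction. ∎

Consequently, every extension $U$ of $\mathsf{iEA}$ in its language is definitionally equivalent to $\mathsf{iEA^{set}}+U^{\mathfrak d}$.

## 7. Jeon's third question

Let $\mathsf{CZF}^-$ be CZF without Set Induction and with Strong Infinity. Jeon asks whether it is interpretable in HA. It is not.

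Interpretations commute with connectives, so such an interpretation would also interpret classical $\mathsf{CZF}^-$ in PA. Classical $\mathsf{CZF}^-$ contains ZF without Foundation, and therefore interprets $\mathsf{PA}+\mathrm{Con}(\mathsf{PA})$. By Feferman's theorem [4], PA does not interpret $\mathsf{PA}+\mathrm{Con}(\mathsf{PA})$.
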